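\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{probl}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Spectra of cyclic band matrices and powers of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse eigenvalue problem for all powers of cycles. For $n>2r$, a multiset of $n$ real numbers is the spectrum of a real symmetric matrix with graph $C_n^r$ if and only if its multiplicities do not exceed $2r$ and any two values of multiplicity $2r$ are separated by an even number of eigenvalues. For $r=1$ this is a theorem of Ferguson. The matrices are constructed as Laurent polynomials of periodic matrices of Jacobi type. Unless $r\geqslant2$ and all multiplicities equal $2r$, they can be chosen to have the strong spectral property. In particular, every spectrum of a cycle is realized with this property, which answers a question of Fallat, Hall, Lin, and Shader.
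\end{abstract}

\maketitle

\section{Introduction}

The graph of a real symmetric matrix $A$ joins distinct indices $i$ and $j$ whenever $A_{ij}\neq0$. Let $\cS(G)$ be the set of all real symmetric matrices with graph $G$; their diagonal entries are arbitrary. The inverse eigenvalue problem of $G$ asks which multisets are spectra of matrices in $\cS(G)$, see \cite{HLS}. A complete answer is known for rather few families. These include paths, complete graphs, cycles \cite{Fer}, linear trees \cite{JW}, lollipop and generalized barbell graphs \cite{LOS}, and graphs with at most five vertices \cite{Minors}.

For the cycle $C_n$ the answer comes from the theory of periodic Jacobi matrices. Ferguson \cite{Fer} showed that there are only two restrictions: all multiplicities are at most $2$, and an even number of eigenvalues lies between any two double ones. The Hermitian case was treated in \cite{FF}.

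Cycles are the first members of a two-parameter family. The $r$-th power $C_n^r$ has vertex set $\Z/n$, and two vertices are adjacent if their cyclic distance is at most $r$. We assume throughout that $r\geqslant1$ and $n>2r$, so that $C_n^r$ is $2r$-regular. Deaett and Meyer \cite{DM} proved that the largest multiplicity of an eigenvalue for this graph is $2r$. The multiplicity lists of $C_6^2$ were found in \cite{Ahn}. The graphs $C_n^2$ allowing two distinct eigenvalues are covered by the classification in \cite{Reg}, where the same question is posed for all circulant graphs. To our knowledge, the set of spectra had not been determined in general for any $r\geqslant2$.

We call a multiset $\Lambda$ of $n$ real numbers \emph{admissible} if
\begin{enumerate}
\item[(A1)] all its multiplicities are at most $2r$;
\item[(A2)] the number of its elements lying strictly between any two values of multiplicity $2r$, counted with multiplicity, is even.
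\end{enumerate}

\begin{thm}\label{thmMain}
For a multiset $\Lambda$ of $n$ real numbers the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\Lambda$ is the spectrum of a matrix in $\cS(C_n^r)$.
\item[(b)] $\Lambda$ is the spectrum of a Hermitian matrix whose entries are nonzero at cyclic distance $r$ and vanish at cyclic distance greater than $r$.
\item[(c)] $\Lambda$ is admissible.
\end{enumerate}
\end{thm}

Thus every ordered multiplicity list which occurs for $C_n^r$ occurs with arbitrary eigenvalues, and the minimal number of distinct eigenvalues is $\lceil n/2r\rceil$, see Corollary~\ref{corLists}.

A matrix $A\in\cS(G)$ has the \emph{strong spectral property} (SSP) if no nonzero real symmetric matrix commutes with $A$ and vanishes on the diagonal and on all edges of $G$. This property was introduced in \cite{SSP}; it allows one to pass from a graph to its supergraphs. Fallat, Hall, Lin, and Shader \cite[Sect.~4.2]{FHLS} realized all ordered multiplicity lists of a cycle with the weaker strong multiplicity property. They left open whether every spectrum of a cycle is realized with the SSP. The case $r=1$ of our second theorem shows that it is.

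\begin{thm}\label{thmSSP}
Let $\Lambda$ be admissible. If $r=1$, or if some multiplicity of $\Lambda$ is less than $2r$, then $\Lambda$ is the spectrum of a matrix in $\cS(C_n^r)$ with the SSP.
\end{thm}

The matrices in both theorems have the form $g(B)$. Here $g$ is a polynomial of degree $r$, and $B$ is a periodic Jacobi matrix whose spectrum is a suitable lift of $\Lambda$ along $g$. For even $n$ and $r$ some admissible spectra cannot be obtained in this way. For those we take a Laurent polynomial $g$ and a matrix $B$ such that both $B$ and $B^{-1}$ are banded. In either case the main difficulty is to make \emph{all} entries in the band nonzero.

Several ingredients come from earlier work. Symbols of periodic band matrices are used as in \cite{vMM}. Recovering $B$ from the submatrix obtained by deleting one vertex is the method of Ferguson \cite{Fer}. The band shape is produced by orthonormalizing a flag on which $B$ acts with bounded shift. This is a periodic form of the correspondence between Hessenberg varieties and staircase matrices in \cite[Thm.~1.1]{AB}. Periodic matrices generated by applying $B$ and $B^{-1}$ alternately, together with the five-diagonal matrices $B-B^{-1}$, were studied by Moale and Yuditskii \cite{MY}. Our class contains this pattern as a special case.

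\section{Periodic band matrices}\label{secBand}

Let $\lambda_1<\dots<\lambda_t$ be the distinct elements of $\Lambda$. Their multiplicities $(m_1,\dots,m_t)$ form the \emph{ordered multiplicity list}. Let $q(G)$ be the minimal number of distinct eigenvalues of a matrix in $\cS(G)$. We first record what Theorem~\ref{thmMain} says in these terms.

\begin{cor}\label{corLists}
Whether $\Lambda$ is a spectrum for $C_n^r$ depends only on its ordered multiplicity list. A partition of $n$ occurs as an unordered list if and only if its parts are at most $2r$. In particular, $q(C_n^r)=\lceil n/2r\rceil$, and $q(C_n^r)=2$ exactly when $n\leqslant4r$.
\end{cor}

\begin{proof}
Admissibility depends only on the ordered list, and (A2) holds when the parts equal to $2r$ are placed next to each other.
\end{proof}

\begin{ex}
The graph $C_{2r+2}^r$ is the cocktail party graph $K_{2,\dots,2}$, and $C_{2r+3}^r$ is the complement of an odd cycle. For $r\geqslant2$ condition (A2) is empty in both cases. So these graphs realize every spectrum with multiplicities at most $n-2$ and $n-3$ respectively.
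\end{ex}

\begin{ex}
For $C_{10}^2$ the lists $(4,1,1,4)$ and $(1,4,4,1)$ occur, while $(4,1,4,1)$ does not.
\end{ex}

Let $\cP$ be the algebra of complex matrices $H=(H_{ij})_{i,j\in\Z}$ which have finitely many nonzero diagonals and satisfy $H_{i+n,j+n}=H_{ij}$. The \emph{symbol} of $H\in\cP$ is the $n\times n$ matrix
\[
H(z)_{ij}=\sum_{c\in\Z}H_{i,j+cn}z^c,\qquad 0\leqslant i,j<n.
\]
Taking the symbol identifies $\cP$ with the algebra of $n\times n$ matrices over $\C[z^{\pm1}]$. If $H$ is Hermitian, then so is $H(z)$ for $|z|=1$. A simultaneous shift of both indices replaces the symbol by a conjugate matrix.

We say that $H$ has \emph{bandwidth at most $r$} if $H_{ij}=0$ for $|i-j|>r$. Since $n>2r$, the map $H\mapsto H(1)$ is a bijection from such matrices onto the $n\times n$ matrices vanishing at cyclic distance greater than $r$. It only rearranges the entries. The matrix $H(-1)$ differs from $H(1)$ by the signs of the entries with $|i-j|\geqslant n-r$.

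The implication (a)$\Rightarrow$(b) of Theorem~\ref{thmMain} is trivial. The next statement is the implication (b)$\Rightarrow$(c).

\begin{prop}\label{propNecessary}
Let $A\in\cP$ be Hermitian of bandwidth at most $r$, with $A_{i,i+r}\neq0$ for all $i$. Then the spectrum of $A(1)$ is admissible.
\end{prop}

\begin{proof}
Expand $f_\lambda(z)=\det(\lambda-A(z))$ over permutations. A nonzero term moves each index $i$ by some $\delta_i\in[-r,r]$, and it contains $z$ to the power $\frac1n\sum\delta_i$. Hence only the powers $z^{-r},\dots,z^r$ occur. The coefficient of $z^r$ is
\[
\gamma=\pm\prod_{i=0}^{n-1}A_{i,i+r}\neq0,
\]
and it does not depend on $\lambda$. If $\lambda$ has multiplicity $m$ for $A(1)$, then $f_\lambda$ vanishes at $z=1$ to order at least $m$. This gives (A1).

If $m=2r$, then $f_\lambda(z)=\gamma z^{-r}(z-1)^{2r}$, so
\begin{equation}\label{eqMinusOne}
\det(\lambda-A(-1))=(-4)^r\gamma.
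\end{equation}
Let $\nu$ be the number of eigenvalues of $A(1)$ greater than $\lambda$. The difference $A(-1)-A(1)$ is supported on two off-diagonal $r\times r$ blocks, so it has at most $r$ positive and at most $r$ negative eigenvalues. By Weyl's inequalities, $A(-1)$ has at most $\nu+r$ eigenvalues in $(\lambda,\infty)$ and at least $(\nu+2r)-r$ eigenvalues in $[\lambda,\infty)$. By \eqref{eqMinusOne}, $\lambda$ is not one of them. Thus the left side of \eqref{eqMinusOne} has sign $(-1)^{\nu+r}$, and $(-1)^\nu\gamma>0$. The parity of $\nu$ is therefore the same for all eigenvalues of multiplicity $2r$, which is (A2).
\end{proof}

\section{Laurent--Jacobi matrices}\label{secLJ}

Fix a subset $D\subset\Z$ of one of two kinds.
\begin{itemize}
\item In the \emph{polynomial case} $D$ is empty.
\item In the \emph{Laurent case} $n$ and $r$ are even, and $D$ is a residue class modulo $\gcd(n,r)$.
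\end{itemize}
All statements about inverse matrices concern the Laurent case only.

Let $n_-$ and $r_-$ be the numbers of elements of $D$ among any $n$, respectively $r$, consecutive integers. Put $n_+=n-n_-$ and $r_+=r-r_-$; note that $n_+\geqslant3$ and $r_+\geqslant1$. Put $\varepsilon_k=-1$ for $k\in D$ and $\varepsilon_k=1$ otherwise. Let $k^+$ be the least integer greater than $k$ which is not in $D$, so that $k^+\leqslant k+2$. Finally, let $e_j$, $j\in\Z$, be the standard basis vectors, and let $F_k$ be the real linear span of the $e_j$ with $j\leqslant k$.

\begin{defin}
A \emph{Laurent--Jacobi matrix} is a real symmetric matrix $B\in\cP$, invertible in $\cP$ in the Laurent case, such that
\begin{equation}\label{eqFlag}
F_k=F_{k-1}+B^{\varepsilon_k}F_{k-1}\qquad\text{for all }k\in\Z.
\end{equation}
\end{defin}

In the polynomial case these are the periodic tridiagonal matrices with nonzero off-diagonal entries. For $\gcd(n,r)=2$ the Laurent case gives the alternating pattern of \cite{MY}.

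We consider functions
\begin{equation}\label{eqG}
g(y)=y^{-r_-}Q(y),\qquad Q\in\R[y],\quad\deg Q=r,\quad Q(0)\neq0.
\end{equation}

\begin{lem}\label{lemBand}
If $B$ is a Laurent--Jacobi matrix, then $g(B)$ has bandwidth at most $r$.
\end{lem}

\begin{proof}
We have $BF_k\subseteq BF_{k^+-1}\subseteq F_{k^+}$. The interval $(k,k+r]$ contains $r_+$ integers outside $D$, so $B^bF_k\subseteq F_{k+r}$ for $0\leqslant b\leqslant r_+$. Exchanging $D$ with its complement gives the same inclusion for $-r_-\leqslant b<0$. It remains to use the symmetry of $g(B)$.
\end{proof}

Let $P(y)=\prod_{i=1}^n(y-y_i)$, where $y_1\leqslant\dots\leqslant y_n$ are nonzero real numbers. We assume that
\begin{enumerate}
\item[(P1)] the roots of $P$ have multiplicity at most $2$;
\item[(P2)] the sign of $(-1)^iy_i^{n_-}$ is the same for all $i$ with $y_i=y_{i+1}$;
\item[(P3)] in the Laurent case, $P$ has a simple root.
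\end{enumerate}
Let $N$ be the number of distinct roots of $P$. Then $N\geqslant n/2$, so $N\geqslant r+1$. In the Laurent case $N>n/2\geqslant r+1$, so $N\geqslant r+2$.

A real number $\beta\neq0$ has the \emph{right sign} if $(-1)^{n-i}\beta y_i^{n_-}>0$ whenever $y_i=y_{i+1}$. Such numbers exist by (P2). Let $\cJ_\beta$ be the set of Laurent--Jacobi matrices satisfying
\begin{equation}\label{eqDet}
\det(y-B(z))=P(y)-\beta y^{n_-}(z+z^{-1}-2).
\end{equation}
For $B\in\cJ_\beta$ the spectrum of $B(1)$ is $y_1,\dots,y_n$.

\begin{thm}\label{thmNonzero}
Let $g$ be as in \eqref{eqG}. For every sufficiently small $\beta$ of the right sign there is $B\in\cJ_\beta$ such that $g(B)_{ij}\neq0$ whenever $1\leqslant|i-j|\leqslant r$.
\end{thm}

The proof is given in Section~\ref{secEntries}. It uses a system of coordinates attached to each $k\notin D$. In the Laurent case put
\[
\cJ_\beta^k=\{B\in\cJ_\beta\mid (B^{-1})_{kk}\neq0\},
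\]
and in the polynomial case put $\cJ_\beta^k=\cJ_\beta$. Shifting the indices, and $D$ with them, does not affect \eqref{eqFlag} or \eqref{eqDet}. So it is enough to describe the coordinates for $k=0\notin D$.

Let $U=\spn(e_1,\dots,e_{n-1})$. For $w\in U$ denote by $w[c]$ the translate of $w$ by $cn$ positions, so that $w[0]=w$. A number $a$, a symmetric operator $J$ on $U$, and vectors $u,v\in U$ define a symmetric matrix $B\in\cP$ by
\begin{equation}\label{eqBlock}
\begin{aligned}
Be_{cn}&=ae_{cn}+u[c]+v[c-1],\\
Bw[c]&=(Jw)[c]+\langle u,w\rangle e_{cn}+\langle v,w\rangle e_{(c+1)n}.
\end{aligned}
\end{equation}
Its symbol is
\[
B(z)=\begin{pmatrix}a&(u+z^{-1}v)^T\\u+zv&J\end{pmatrix}.
\]

Suppose that $J$ has simple eigenvalues $\mu_1<\dots<\mu_{n-1}$. Let $\chi(y)=\prod(y-\mu_i)$, and let $u_i,v_i$ be the coordinates of $u,v$ in an orthonormal eigenbasis. Then
\[
\det(y-B(z))=\chi(y)\Big(y-a-\sum_i\frac{(u_i+v_i)^2+u_iv_i(z+z^{-1}-2)}{y-\mu_i}\Big).
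\]
Compare the coefficients of $y^{n-1}$ and the values at $y=\mu_i$. This shows that \eqref{eqDet} is equivalent to
\begin{equation}\label{eqData}
a=\sum y_i-\sum\mu_i,\qquad
u_iv_i=\frac{\beta\mu_i^{n_-}}{\chi'(\mu_i)},\qquad
(u_i+v_i)^2=-\frac{P(\mu_i)}{\chi'(\mu_i)}.
\end{equation}

Consider the complex curve
\[
\Gamma=\{(\mu,\zeta)\in\C\times\C^\times\mid P(\mu)+\beta\mu^{n_-}(\zeta+2+\zeta^{-1})=0\}.
\]
For $1\leqslant i\leqslant n-1$ let $\Theta_i$ be the set of its real points such that
\[
y_i\leqslant\mu\leqslant y_{i+1},\qquad(-1)^{n-1-i}\beta\zeta\mu^{n_-}>0.
\]
Put $\Theta=\Theta_1\times\dots\times\Theta_{n-1}$, and let $\theta=(\mu_i,\zeta_i)_i\in\Theta$. The numbers $\mu_i$ are distinct. Indeed, $\mu_i=\mu_{i+1}$ would be a root of $P$, forcing $\zeta_i=\zeta_{i+1}=-1$, against the sign conditions. Since $\chi'(\mu_i)$ has sign $(-1)^{n-1-i}$, the formulas
\begin{equation}\label{eqFromTheta}
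J=\diag(\mu_i),\qquad u_i^2=\frac{\beta\zeta_i\mu_i^{n_-}}{\chi'(\mu_i)},\qquad v_i=\frac{u_i}{\zeta_i},\qquad a=\sum y_i-\sum\mu_i
\end{equation}
define real data satisfying \eqref{eqData}, with all $u_i,v_i$ nonzero.

For $j\geqslant0$ let $\alpha_j=|D\cap[1,j]|$, and put
\[
K_j=\spn\{J^bu\mid-\alpha_j\leqslant b<j-\alpha_j\}.
\]
Thus $K_0=0$ and
\begin{equation}\label{eqK}
K_j=\begin{cases}K_{j-1}+\R u+JK_{j-1},&j\notin D,\\
K_{j-1}+\R J^{-1}u+J^{-1}K_{j-1},&j\in D.\end{cases}
\end{equation}
For the data \eqref{eqFromTheta}, the Vandermonde determinant shows that $K_1\subset\dots\subset K_{n-1}$ is a complete flag. Choose an orthonormal basis adapted to this flag and call it $e_1,\dots,e_{n-1}$. Then \eqref{eqBlock} defines a matrix $B_\theta$. It is unique up to periodic changes of the signs of the basis vectors.

\begin{prop}\label{propChart}
The set $\cJ_\beta^0$ consists exactly of the matrices $B_\theta$, $\theta\in\Theta$.
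\end{prop}

\begin{proof}
Let $B=B_\theta$. Then \eqref{eqDet} holds, and $F_j=F_0+K_j$ for $0\leqslant j<n$. By Lagrange interpolation,
\begin{equation}\label{eqOrth}
\langle v,J^bu\rangle=\beta\sum_i\frac{\mu_i^{n_-+b}}{\chi'(\mu_i)}=0\qquad\text{for }-n_-\leqslant b\leqslant n_+-3.
\end{equation}
By periodicity it suffices to check \eqref{eqFlag} at the indices $j=1,\dots,n$. For $j=n$ it follows from $v\neq0$. If $j<n$ and $j\notin D$, then $j-\alpha_j\leqslant n_+-1$, so $v\perp K_{j-1}$ by \eqref{eqOrth}. Now \eqref{eqBlock} and \eqref{eqK} give $F_{j-1}+BF_{j-1}=F_0+K_j$.

In the Laurent case $\det B(z)=(-1)^nP(0)$ is a nonzero constant, so $B$ is invertible in $\cP$. Since $\langle v,J^{-1}u\rangle=0$, the number
\[
\kappa=a-\langle u,J^{-1}u\rangle-\langle v,J^{-1}v\rangle
\]
equals $\det B(z)/\det J$ and is nonzero. Put $x_c=e_{cn}-(J^{-1}u)[c]-(J^{-1}v)[c-1]$. From \eqref{eqBlock} we get $Bx_c=\kappa e_{cn}$, and hence
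\begin{equation}\label{eqInverse}
\begin{aligned}
B^{-1}e_{cn}&=\kappa^{-1}x_c,\\
B^{-1}w[c]&=(J^{-1}w)[c]-\kappa^{-1}\langle u,J^{-1}w\rangle x_c-\kappa^{-1}\langle v,J^{-1}w\rangle x_{c+1}.
\end{aligned}
\end{equation}
In particular, $(B^{-1})_{00}\neq0$ and $F_0+B^{-1}F_0=F_0+\R J^{-1}u$. If $j\in D$, then $v\perp J^{-1}K_{j-1}$ by \eqref{eqOrth}. So \eqref{eqInverse} and \eqref{eqK} give $F_{j-1}+B^{-1}F_{j-1}=F_0+K_j$. Thus $B\in\cJ_\beta^0$.

Conversely, let $B\in\cJ_\beta^0$. The inclusions $BF_{-1}\subseteq F_0$, $BF_{n-1}\subseteq F_n$, and $BF_0\subseteq F_2\subseteq F_{n-1}$, together with symmetry, show that $B$ has the form \eqref{eqBlock}. In the Laurent case Cramer's rule gives $(B(z)^{-1})_{00}=(-1)^n\det J/P(0)$. This is constant in $z$, so it equals $(B^{-1})_{00}$. Therefore $J$ is invertible.

We show by induction that $\spn(e_1,\dots,e_j)=K_j$ for $j<n$. Since $\dim K_j\leqslant j$, it is enough to show that $e_j\in K_j$. For $j\notin D$, project \eqref{eqFlag} to $U$ and use \eqref{eqK}. For $j\in D$, there is $x\in e_j+F_{j-1}$ with $Bx\in F_{j-1}$. Let $w\in e_j+K_{j-1}$ be the projection of $x$ to $U$. Projecting $Bx$ to $U$ gives $Jw\in K_{j-1}+\R u$. So $w\in K_j$, and $e_j\in K_j$.

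It follows that $u$ is a cyclic vector of $J$. Hence $J$ has simple spectrum and \eqref{eqData} holds. Put $\zeta_i=u_i/v_i$. Then $(\mu_i,\zeta_i)\in\Gamma$, and the sign condition defining $\Theta_i$ says that $u_i^2>0$. Finally, $y_i\leqslant\mu_i\leqslant y_{i+1}$ by Cauchy interlacing for $B(1)$. Thus $B=B_\theta$ for a point $\theta\in\Theta$.
\end{proof}

\section{Entries inside the band}\label{secEntries}

We shall let $\beta$ tend to zero. In this limit a block of $N$ consecutive rows of $B$ splits off, and it can be made to have an arbitrary spectral measure on the roots of $P$. We begin with this finite block, still assuming $0\notin D$.

Let $\eta_1,\dots,\eta_N$ be the distinct roots of $P$; we call them \emph{nodes}. Positive weights $\rho=(\rho_1,\dots,\rho_N)$ define the scalar product
\[
\langle f,h\rangle_\rho=\sum_m\rho_mf(\eta_m)h(\eta_m).
\]
For $0\leqslant j<N$ put
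\[
L_j=\spn\{y^b\mid-\alpha_j\leqslant b\leqslant j-\alpha_j\},
\]
and put $L_{-1}=0$. Restriction to any $j+1$ nodes is an isomorphism from $L_j$ onto the functions on these nodes. Let $\varphi_j\in L_j$ be a unit vector orthogonal to $L_{j-1}$.

\begin{lem}\label{lemFinite}
If $0\leqslant i<j<N$ and $j-i\leqslant r$, then $\langle g\varphi_i,\varphi_j\rangle_\rho\neq0$ for some $\rho$. If $1\leqslant j<N$, then $\langle y^{-1}\varphi_j,\varphi_j\rangle_\rho\neq0$ for some $\rho$.
\end{lem}

\begin{proof}
Let $h=g$ in the first case; in the second case let $h=y^{-1}$ and $i=j$. Suppose that $\langle h\varphi_i,\varphi_j\rangle_\rho=0$ for all $\rho$. Write $[S]f$ for the divided difference of $f$ on a set $S$ of nodes. Choose any set $S$ of $j-i+1$ nodes, and a set $T$ of $i$ further nodes.

Let the weights outside $S\cup T$ tend to zero. The scalar product stays positive definite on $L_j$, so the vanishing persists in the limit. For weights supported on $S\cup T$, the functional $f\mapsto\langle f,\varphi_j\rangle_\rho$ annihilates $L_{j-1}$. This is a hyperplane in the space of functions on $S\cup T$. The functional is therefore a nonzero multiple of $f\mapsto[S\cup T](y^{\alpha_{j-1}}f)$, and we get
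\[
[S\cup T](y^{\alpha_{j-1}}h\varphi_i)=0.
\]

Now give all nodes of $T$ the same weight, and let it tend to infinity. Any limit of the lines $\R\varphi_i\subset L_i$ is orthogonal on $T$ to $L_{i-1}$, so it vanishes on $T$. Hence the limit is spanned by $y^{-\alpha_i}\prod_{\eta\in T}(y-\eta)$. Substituting, we obtain
\[
[S](y^sh)=0,\qquad s=\alpha_{j-1}-\alpha_i.
\]
In the second case $S$ is a single node, and this is absurd.

In the first case, since $S$ is arbitrary, $y^sg$ agrees at all nodes with a polynomial $\pi$ of degree less than $j-i$. The interval $(i,j-1]$ contains fewer than $r$ integers, so $0\leqslant s\leqslant r_-$ and $j-i-1-s\leqslant r_+$. Thus $Q-y^{r_--s}\pi$ is a polynomial of degree at most $r$ with $N>r$ roots, and $Q=y^{r_--s}\pi$. The condition $Q(0)\neq0$ forces $s=r_-$. But then $\deg Q=\deg\pi<r$, a contradiction.
\end{proof}

Call an index $i\in\{1,\dots,n-1\}$ \emph{open} if $y_i<y_{i+1}$. There are $N-1$ open indices.

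\begin{lem}\label{lemWindow}
For all sufficiently small $\beta$ of the right sign the following hold.
\begin{enumerate}
\item The set $\Theta_i$ is infinite if $i$ is open, and is a single point otherwise.
\item Let $k\notin D$. None of the functions
\[
B\mapsto g(B)_{ij}\qquad(k\leqslant i<j<k+N,\ \ j-i\leqslant r)
\]
vanishes identically on $\cJ_\beta^k$. In the Laurent case the same holds for $B\mapsto(B^{-1})_{k^+k^+}$.
\end{enumerate}
\end{lem}

\begin{proof}
Up to periodicity there are finitely many functions, so we may treat them one at a time and assume that $k=0$.

If $i$ is not open, then $\Theta_i=\{(y_i,-1)\}$, because $\beta$ has the right sign. Put $\mu_i=y_i$ for these $i$. For each open $i$ fix a nonzero $\mu_i\in(y_i,y_{i+1})$. Then $c_i=-P(\mu_i)/\chi'(\mu_i)$ is positive for open $i$. So for small $\beta$ the equations \eqref{eqData} have a real solution with $u_i\to\sqrt{c_i}$ and $v_i\to0$ as $\beta\to0$, and $(\mu_i,u_i/v_i)\in\Theta_i$. The bound on $\beta$ is locally uniform in the $\mu_i$, which proves (1). For the remaining indices both $u_i$ and $v_i$ tend to zero.

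Let $\bar u$ be the limit of $u$. In the basis formed by the vectors $e_{cn}$ and the translates of the eigenvectors of $J$, the matrix $B_\theta$ converges in operator norm to a direct sum of copies of
\[
\bar B=\begin{pmatrix}a&\bar u^T\\\bar u&J\end{pmatrix}.
\]
By \eqref{eqDet}, $\bar B$ has characteristic polynomial $P$. In particular it is invertible, so the inverses converge as well. Moreover,
\[
\langle(y-\bar B)^{-1}e_0,e_0\rangle=\frac{\chi(y)}{P(y)}=\sum_{m=1}^N\frac{\rho_m}{y-\eta_m}.
\]
After cancellation, the zeros of this fraction are the $\mu_i$ with open $i$, and they strictly interlace the nodes. Hence $\rho_m>0$ and $\sum\rho_m=1$. Conversely, for any such weights the sum has one zero between each two consecutive nodes. So every such $\rho$ arises from a choice of the $\mu_i\in(y_i,y_{i+1})$, and it depends continuously on them.

Identify the cyclic subspace of $e_0$ for $\bar B$ with the functions on the nodes, so that $e_0$ becomes $1$ and $\bar B$ becomes multiplication by $y$. Define $\bar K_j$ from $\bar u$ as $K_j$ is defined from $u$. The vector $\bar u$ has $N-1$ nonzero coordinates. Therefore $\dim\bar K_j=j$ and $K_j\to\bar K_j$ for $j<N$. Formulas \eqref{eqBlock}, \eqref{eqK}, and \eqref{eqInverse} with $v=0$ show that $\R e_0+\bar K_j$ is the sum of $\R e_0+\bar K_{j-1}$ and its image under $\bar B^{\varepsilon_j}$. The spaces $L_j$ satisfy the same recursion, so $\R e_0+\bar K_j=L_j$.

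Consequently $e_j\to\varphi_j$ up to sign for $0\leqslant j<N$. For $h=g$ or $h=y^{-1}$ we get
\[
|h(B_\theta)_{ij}|\to|\langle h\varphi_i,\varphi_j\rangle_\rho|,\qquad0\leqslant i,j<N.
\]
The right side does not change when $\rho$ is rescaled. For each entry in (2) it is nonzero on a nonempty open set of weights, by Lemma~\ref{lemFinite}; note that $0^+\leqslant2<N$ in the Laurent case. We can choose the $\mu_i$ nonzero and with $\rho$ in this set. This proves (2).
\end{proof}

The next lemma allows us to make several entries nonzero at once.

\begin{lem}\label{lemProduct}
Let $\beta$ be sufficiently small and of the right sign, and let $k\notin D$. Consider finitely many functions, each an entry of $g(B)$ or of $B^{-1}$. If none of them vanishes identically on $\cJ_\beta^k$, then neither does their product.
\end{lem}

\begin{proof}
Again let $k=0$. The equation of $\Gamma$ can be written as
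\[
\beta\mu^{n_-}(\zeta+1)^2+P(\mu)\zeta=0.
\]
It is quadratic in $\zeta$, with coprime coefficients and with discriminant $P\cdot(P+4\beta\mu^{n_-})$. The two factors of the discriminant are coprime. For small $\beta\neq0$ the second factor has simple roots, since $P/\mu^{n_-}$ has finitely many critical values. So the discriminant is not a square, and $\Gamma$ is irreducible.

Let $Z$ be the product of a copy of $\Gamma$ for each open $i$ and of the point $\Theta_i$ for each other $i$. This is an irreducible affine variety. By Lemma~\ref{lemWindow}(1), $\Theta$ is Zariski dense in $Z$.

Let $\omega_i$ be the unit eigenvectors of $J$, and consider the basis formed by the vectors $e_{cn}$ and $u_i\omega_i[c]$. In this basis, the Gram matrix, the matrices of $B_\theta^{\pm1}$, and the coordinates of the vectors $J^bu$ are rational in $\theta$, by \eqref{eqBlock}, \eqref{eqFromTheta}, and \eqref{eqInverse}. Orthogonalization without normalization is also a rational operation. Hence the square of each of our functions is a ratio of two regular functions on $Z$, whose denominator has no zeros on $\Theta$.

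By Proposition~\ref{propChart} and the hypothesis, the numerators are nonzero. Their product is nonzero because $Z$ is irreducible. It cannot vanish on the dense set $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmNonzero}]
We may assume that $0\notin D$. Take $\beta$ so small that Lemmas~\ref{lemWindow} and~\ref{lemProduct} apply. We prove the following for $k=0,0^+,\dots,n$: there is $B\in\cJ_\beta^k$ such that $g(B)_{ij}\neq0$ for all $0\leqslant i<k$ and $i<j\leqslant i+r$.

For $k=0$ this only says that $\Theta$ is nonempty. Suppose that it holds for some $k$. If $k\leqslant i<k^+$, then $i+r<k+N$; for $i=k+1$ this uses the bound $N\geqslant r+2$ in the Laurent case. By Lemma~\ref{lemWindow} and the induction hypothesis, none of the entries $g(B)_{ij}$ with $0\leqslant i<k^+$ and $i<j\leqslant i+r$ vanishes identically on $\cJ_\beta^k$. In the Laurent case neither does $(B^{-1})_{k^+k^+}$. Lemma~\ref{lemProduct} gives a matrix for which all of them are nonzero. This matrix lies in $\cJ_\beta^{k^+}$, which completes the step.

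For $k=n$ we obtain the theorem, by periodicity and symmetry.
\end{proof}

\section{Lifting of the spectrum}\label{secLift}

Let $\Lambda$ be admissible. Given $D$, choose real numbers $\xi_1<0<\xi_2<\dots<\xi_r$, and put
\begin{equation}\label{eqChoiceG}
g(y)=My^{-r_-}\prod_{i=1}^r(y-\xi_i).
\end{equation}
Fix a bounded open interval $I$ containing $\Lambda$. If $|M|$ is large, then $g$ has $r$ analytic inverse branches $\psi_i\colon I\to I_i$. Here $I_1<\dots<I_r$ are small disjoint intervals near the points $\xi_i$, with $I_1$ negative and the others positive.

The sign of $M$ decides whether $g$ increases or decreases on $I_1$. For $r\geqslant2$ the ratio $g'(\xi_1)/g'(\xi_r)$ has sign $(-1)^{r-1+r_-}$. So for odd $r_+$ the function $g$ has the same direction on $I_1$ and on $I_r$.

\begin{lem}\label{lemLift}
One can choose $D$, the sign of $M$, and numbers $m_{ij}\in\{0,1,2\}$ with $\sum_{i=1}^rm_{ij}=m_j$, so that for every function \eqref{eqChoiceG} with this sign and large $|M|$ the polynomial
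\[
P(y)=\prod_{i=1}^r\prod_{j=1}^t(y-\psi_i(\lambda_j))^{m_{ij}}
\]
satisfies {\rm(P1)--(P3)}. For each $j$, at most one of the numbers $m_{ij}$ equals $1$.
\end{lem}

\begin{proof}
Call $j$ \emph{full} if $m_j=2r$, and put $\sigma_j=m_1+\dots+m_j$. All congruences below are modulo $2$. By (A2) there is $c\in\{0,1\}$ such that $\sigma_{j-1}\equiv\sigma_j\equiv c$ for all full $j$.

For each $j$ we shall select a branch $\iota(j)$. If $j$ is full, put $m_{ij}=2$ for all $i$. Otherwise let $m_{\iota(j),j}\in\{0,1\}$ be the parity of $m_j$. Among the other $m_{ij}$, let $\lfloor m_j/2\rfloor\leqslant r-1$ be equal to $2$, and the rest equal to $0$. Then (P1) holds, and a double root on the selected branch can only come from a full $j$.

For a double root $y$, let $\nu(y)$ be the number of simple roots less than $y$, increased by $n_-$ if $y>0$. Condition (P2) says that all the numbers $\nu(y)$ have the same parity. We use two rules of selection.

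\emph{First rule:} $\iota(j)=1$ for all $j$. All simple roots lie in $I_1$, and their number is congruent to $n$. A double root outside $I_1$ has $\nu\equiv n+n_-$. A double root in $I_1$ comes from a full $j$. It has $\nu\equiv c$ if $g$ increases on $I_1$, and $\nu\equiv n+c$ if $g$ decreases there. So (P2) holds for a suitable sign of $M$ in each of the following situations:
\begin{itemize}
\item there is no full $j$;
\item $D=\varnothing$, and either $n$ is odd or $c=0$;
\item $n$ is even, $c=1$, and $n_-$ is odd.
\end{itemize}

\emph{Second rule:} fix a full index $j_0$, and put $\iota(j)=1$ for $j\leqslant j_0$ and $\iota(j)=r$ for $j>j_0$. Suppose that $n_-$ is even and $r_+$ is odd. Choose the sign of $M$ so that $g$ increases on both $I_1$ and $I_r$. A double root $\psi_{\iota(j)}(\lambda_j)$ has $\nu\equiv\sigma_{j-1}\equiv c$, since $j$ is full. Any other double root lies in the segment $[\psi_1(\lambda_{j_0}),\psi_r(\lambda_{j_0})]$ and has $\nu\equiv\sigma_{j_0}\equiv c$. So (P2) holds.

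The first rule with $D=\varnothing$ covers everything except the case where $n$ is even, a full index exists, and $c=1$. In that case some $m_j$ is odd, so (P3) holds. If $r$ is odd, apply the second rule with $D=\varnothing$. If $r$ is even, take the Laurent case. Then $n_-=n/\gcd(n,r)$ and $r_-=r/\gcd(n,r)$ are coprime. If $n_-$ is odd, apply the first rule. If $n_-$ is even, then $r_-$ and $r_+$ are odd, and the second rule applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Only (c)$\Rightarrow$(a) remains. Take $D$, $g$, and $P$ from Lemma~\ref{lemLift}, take $B$ from Theorem~\ref{thmNonzero}, and put $A=g(B)$. By Lemma~\ref{lemBand} the bandwidth of $A$ is at most $r$, and all off-diagonal entries in the band are nonzero. So $A(1)\in\cS(C_n^r)$. The eigenvalues of $A(1)=g(B(1))$ are the values of $g$ at the roots of $P$, and these form $\Lambda$.
\end{proof}

\begin{rem}
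Polynomials alone would not suffice. Let $n$ and $r$ be even, and let $A=g(B)$ with $B$ tridiagonal and $g$ a polynomial with leading coefficient $M$. The constant $\gamma$ in the proof of Proposition~\ref{propNecessary} equals $M^n\prod_iB_{i,i+1}^r>0$. Hence every eigenvalue of multiplicity $2r$ has an even number of eigenvalues above it. The smallest list missed in this way is $(1,4,1)$ for $C_6^2$.
\end{rem}

\section{Strong spectral property}\label{secSSP}

The SSP of $A(1)$ can be deduced from the spectrum of $A(-1)$.

\begin{lem}\label{lemTwist}
Let $A\in\cP$ be real symmetric of bandwidth at most $r$, with $A(1)\in\cS(C_n^r)$. If $A(-1)$ has simple spectrum, then $A(1)$ has the SSP.
\end{lem}

\begin{proof}
Let $X$ be a real symmetric matrix which commutes with $A(1)$ and vanishes at cyclic distance at most $r$. Reading the indices of $X$ modulo $n$, define $Y\in\cP$ by $Y_{ij}=X_{ij}$ for $r<j-i<n-r$, and $Y_{ij}=0$ otherwise. Then $Y(1)=X$.

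The commutator $C=AY-YA$ is supported on the diagonals $0<j-i<n$. So each of its entries there is an entry of $C(1)=0$, and $C=0$. In particular, $Y(-1)$ commutes with $A(-1)$. Since $A(-1)$ has simple spectrum, $Y(-1)$ is a polynomial in $A(-1)$ and is symmetric. On the other hand, $Y(-1)$ is obtained from $X$ by changing the signs below the diagonal, so it is skew-symmetric. Hence $X=0$.
\end{proof}

\begin{lem}\label{lemMonodromy}
For $r\geqslant2$ the numbers $\xi_i$ in \eqref{eqChoiceG} can be chosen so that the monodromy group of $g$ is the full symmetric group on its $r$ inverse branches.
\end{lem}

\begin{proof}
The factor $M$ plays no role, so let $M=1$. For small real $\tau$ the function $g_\tau=g+\tau y$ again has the form \eqref{eqChoiceG}. Since $g'$ is not constant, the critical points of $g_\tau$ are simple for all small $\tau\neq0$. Locally they are analytic functions of $\tau$. The derivative of a critical value with respect to $\tau$ is the corresponding critical point, so no two critical values coincide identically. Hence for some small real $\tau$ all of them are distinct.

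The map $g_\tau$ is a branched covering of $\C$ of degree $r$, with total space $\C$ or $\C^\times$. Its monodromy group is transitive and is generated by transpositions. Such a group is the full symmetric group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSSP}]
Repeat the construction of Section~\ref{secLift}, choosing the $\xi_i$ by Lemma~\ref{lemMonodromy} if $r\geqslant2$. Put $\Delta(y)=P(y)/y^{n_-}$ and $f_i=\Delta\circ\psi_i$. The function $f_i$ is analytic on $I$, and its order of vanishing at $\lambda_j$ is $m_{ij}$.

We claim that the functions $f_i$ are pairwise distinct. Let $r\geqslant2$, and suppose that two of them coincide. By analytic continuation and Lemma~\ref{lemMonodromy}, all of them coincide. Then $m_{1j}=\dots=m_{rj}$ for every $j$. These numbers are not all zero, and at most one of them equals $1$. So they all equal $2$, and $m_j=2r$ for every $j$. This case was excluded.

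Let $I'\subset I$ be a compact interval containing $\Lambda$ in its interior. There are only finitely many points of $I'$ at which two of the $f_i$ agree. By \eqref{eqDet}, the eigenvalues of $B(-1)$ are the solutions of $\Delta(y)=-4\beta$. For small $\beta\neq0$ they are simple and close to the roots of $P$. Being real, they lie in $\bigcup_i\psi_i(I')$.

Suppose that $g$ takes the same value $\lambda$ at two of them. Then they are $\psi_i(\lambda)$ and $\psi_{i'}(\lambda)$ with $i\neq i'$, and
\[
f_i(\lambda)=f_{i'}(\lambda)=-4\beta.
\]
This can happen for only finitely many $\beta$. For any other sufficiently small $\beta$ of the right sign, the matrix $A(-1)=g(B(-1))$ has simple spectrum. It remains to apply Lemma~\ref{lemTwist} to the matrix given by Theorem~\ref{thmNonzero}.
\end{proof}

By \cite[Thm.~10]{SSP}, if a matrix in $\cS(G)$ has the SSP, then every supergraph of $G$ on the same vertex set has a matrix with the same spectrum and the SSP. This gives the following statement.

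\begin{cor}\label{corSuper}
Every Hamiltonian graph on $n$ vertices realizes, with the SSP, all spectra of $C_n$. More generally, let a graph $G$ on $n$ vertices contain the $r$-th power of a Hamiltonian cycle, where $n>2r$. Then $G$ realizes, with the SSP, every admissible spectrum in which some multiplicity is less than $2r$. In particular, $q(G)\leqslant\lfloor n/2r\rfloor+1$.
\end{cor}

For the last assertion take the list $(2r,\dots,2r,m)$ with $0<m<2r$ if $2r$ does not divide $n$, and the list $(2r,\dots,2r,2r-1,1)$ otherwise. For Hamiltonian graphs the bound $q(G)\leqslant\lceil n/2\rceil$ was already obtained in \cite{SSP}.

One family of spectra is covered by Theorem~\ref{thmMain} but not by Theorem~\ref{thmSSP}, and we do not decide the SSP for it.

\begin{probl}
Let $r\geqslant2$ and $n=2rt$ with $t\geqslant2$. For which $r$ and $t$ is there a matrix in $\cS(C_n^r)$ which has the SSP and all multiplicities equal to $2r$?
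\end{probl}

\end{document}
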